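\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\hat{p}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{A First-Moment Proof of Probabilistic Efficiency\\ in Rare-Event Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the G\"artner-Ellis regime, an importance sampler that tilts only to the most significant dominating points can have an exponentially large relative variance. Bai, Huang, Lam and Zhao showed that it is nevertheless strongly probabilistically efficient: subexponentially many samples make the ratio of the estimate to the target probability tend to one in probability. We give a short proof of this theorem under the same assumptions. It rests on one pointwise inequality, which bounds the output of the sampler by a constant plus a random variable of negligible mean. The proof needs no partition of the rare-event set, no large deviations analysis under the sampling distribution, and no prior result on asymptotic efficiency. It also bounds the mean absolute error at every sample size, and so removes the upper limit on the sample size in the original argument.
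\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the estimation of an exponentially small probability by importance sampling (IS). For light-tailed models, the classical construction covers the rare-event set by half-spaces, one for each dominating point, and samples from a mixture of the corresponding exponential tiltings \citep{sadowsky1990}. Leaving a point out of the mixture can make the variance explode, even when that point accounts for almost none of the probability \citep{glasserman1997}.

\citet{bai2024} showed that such an explosion need not harm the estimate. Their main result (Theorem 6, with Theorem 5 as the case of a single point; we follow the numbering of the arXiv version) says that mixing only the \emph{most significant} dominating points achieves what they call strong probabilistic efficiency. Their proof shows that, with high probability, no sample lands in the neglected part of the rare-event set. This takes a second large deviations analysis, under each tilted distribution, and it requires that the sample size not be too large.

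Our goal is a simpler proof of the same theorem. The idea is that there is no need to know how often the neglected part is hit. Its contribution to the estimator is nonnegative and has a small mean, and that is enough. Concretely, the half-space covering gives in one line that the IS output $Z$ satisfies
\[
Z\le M+V,
\]
where $M$ is a constant of the same exponential order as the target probability, and $V\ge0$ has an exponentially smaller mean. Cutting $Z$ at the level $M$ then finishes the proof.

We now relate this argument to existing works. First, the theorem and the notion of probabilistic efficiency belong to \citet{bai2024}, whose proof is the only earlier one we know. Bounding an indicator by an exponential is Chernoff's device, and its use with mixtures underlies the analysis of \citet{sadowsky1990}.

Second, treating the bounded part of a random variable in $L^2$ and the remainder in $L^1$ is the classical truncation proof of the weak law of large numbers. \citet{chatterjee2018} used it for IS, including rare events, to relate the required sample size to a Kullback-Leibler divergence, and theirs is the closest earlier method. \citet{ionides2008} truncates the weights in the estimator itself, whereas here truncation occurs only in the analysis. What we add is the observation that the dominating set supplies both the truncation level and the bound on the remainder, through the single inequality above.

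Third, several recent papers also assess IS without the variance. \citet{beh2026} characterize relative consistency: it holds exactly when the output, divided by its mean and by the sample size, vanishes in probability under the original law conditioned on the rare event. \citet{li2026} adapt the Chatterjee-Diaconis analysis to small-noise Gaussian problems with a unique rate minimizer, and \citet{choi2025} study non-optimal IS distributions through large deviations. We use none of these results.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:discussion} compares the proofs and gives an example, and Section~\ref{sec:future} notes what is left open. The one standard fact that we quote, the G\"artner-Ellis lower bound, is proved in the Appendix in the form we need.

\section{Problem Setting and Existing Framework}\label{sec:setting}

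The assumptions and definitions in this section are those of \citet{bai2024}.

\subsection{Importance Sampling and Probabilistic Efficiency}

Let $X_\gamma$, $\gamma>0$, be random vectors in $\R^d$ and let $\cE\subset\R^d$ be a fixed Borel set. The target is $p=P(\cA_\gamma)$, where $\cA_\gamma=\{X_\gamma/\gamma\in\cE\}$, and asymptotic statements refer to $\gamma\to\infty$. Given an IS distribution $\tP$ equivalent to $P$, with expectation $\tE$, put
\[
L=\frac{dP}{d\tP},\qquad Z=L\,\one_{\cA_\gamma}.
\]
Then $\tE[LY]=E[Y]$ for every $Y\ge0$, and in particular $\tE Z=p$. The estimator $\hp$ is the average of $n$ independent copies of $Z$ under $\tP$.

\begin{definition}[Strong probabilistic efficiency]\label{def:PE}
For $\varepsilon>0$, let
\[
\delta_\varepsilon(\hp,p)=\inf\{\delta>0:\tP(|\hp-p|>\delta p)\le\varepsilon\}.
\]
The output $Z$ is \emph{strongly probabilistically efficient} if some sample size $n=n(\gamma)$ with $\log n=o(-\log p)$ gives $\delta_\varepsilon(\hp,p)\to0$ for all $\varepsilon>0$.
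\end{definition}

\subsection{Large Deviations and Dominating Points}

Write $\mu_\gamma(x)=\gamma^{-1}\log Ee^{x^\top X_\gamma}$, and write $\cD(f)$ for the set on which a function $f$ is finite.

\begin{assumption}\label{asm:mu}
The functions $\mu_\gamma$ converge pointwise to a function $\mu:\R^d\to(-\infty,\infty]$ with $0\in\cD(\mu)^\circ$. The limit $\mu$ is steep, and is differentiable on $\cD(\mu)^\circ$.
\end{assumption}

Both $\mu$ and the rate function $I(y)=\sup_x\{x^\top y-\mu(x)\}$ are convex. For a set $G$, let $I(G)=\inf_{y\in G}I(y)$.

\begin{assumption}\label{asm:E}
The set $\cE$ satisfies $\overline{\cE}=\overline{\cE^\circ}$, $\cE^\circ\cap\cD(I)^\circ\neq\emptyset$ and $I(\cE)>0$.
\end{assumption}

\begin{definition}[Dominating set]\label{def:dom}
Points $a_1,\dots,a_r\in\partial\cE\cap\cD(I)^\circ$ form a \emph{dominating set} if each equation $\nabla\mu(s)=a_j$ has exactly one solution $s_j$, if
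\begin{equation}\label{eq:cover}
\cE\subset\bigcup_{j=1}^r\{y:s_j^\top(y-a_j)\ge0\},
\end{equation}
and if no half-space can be omitted from \eqref{eq:cover}. The \emph{most significant} dominating points are those with the smallest value of $I(a_j)$.
\end{definition}

The concave function $x\mapsto x^\top a_j-\mu(x)$ is stationary at $s_j$, so
\begin{equation}\label{eq:legendre}
I(a_j)=s_j^\top a_j-\mu(s_j).
\end{equation}
From large deviations theory we need only a lower bound on $p$.

\begin{proposition}[G\"artner-Ellis lower bound]\label{prop:lower}
Under Assumptions \ref{asm:mu} and \ref{asm:E}, every dominating point $a$ satisfies $I(a)>0$ and $\liminf_{\gamma\to\infty}\gamma^{-1}\log p\ge-I(a)$.
\end{proposition}

Indeed, the convex function $I$ is continuous at $a\in\cD(I)^\circ$, and $a$ is a limit of points of $\cE^\circ$. Hence $0<I(\cE)\le I(\cE^\circ)\le I(a)$. The proposition now follows from the textbook bound $\liminf\gamma^{-1}\log P(X_\gamma/\gamma\in G)\ge-I(G)$ for open $G$ \citep[Theorem 2.3.6]{dembo1998}, applied to $G=\cE^\circ$. The original proof uses this bound too. Because the textbook version also assumes that $\mu$ is lower semicontinuous, the Appendix gives a direct proof from the assumptions above.

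\section{Probabilistic Efficiency of the Most Significant Dominating Points}\label{sec:main}

Throughout, $\gamma$ is large enough that $p>0$ and every $\mu_\gamma(s_j)$ is finite.

\begin{theorem}[Mixing the most significant dominating points suffices]\label{thm:main}
Let Assumptions \ref{asm:mu} and \ref{asm:E} hold. Let $\{a_1,\dots,a_r\}$ be a finite dominating set, labelled so that $I(a_1)=\dots=I(a_k)<I(a_j)$ for $k<j\le r$. Fix positive weights $\alpha_1,\dots,\alpha_k$ with sum one, and define $\tP$ by
\begin{equation}\label{eq:IS}
\frac{d\tP}{dP}=\sum_{i=1}^k\alpha_i\,e^{s_i^\top X_\gamma-\gamma\mu_\gamma(s_i)}.
\end{equation}
Then $Z$ is strongly probabilistically efficient. More precisely, put
\[
m_j=e^{-\gamma(s_j^\top a_j-\mu_\gamma(s_j))},\qquad M=\max_{i\le k}\frac{m_i}{\alpha_i},\qquad \rho=\sum_{j>k}m_j,
\]
with $\rho=0$ if $k=r$. Then $M/p=e^{o(\gamma)}$, $\rho/p\to0$ exponentially fast, and for every $n\ge1$,
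\begin{equation}\label{eq:main}
\tE\left|\frac{\hp}{p}-1\right|\le\sqrt{\frac{M}{np}}+\frac{2\rho}{p}.
\end{equation}
\end{theorem}

The efficiency statement is Theorem 6 of \citet{bai2024}, and the case $k=1$ is their Theorem 5. In \eqref{eq:main}, the first term is the sampling error and the second is the price of the omitted points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, we bound $Z$ pointwise. Let $T_j=e^{s_j^\top(X_\gamma-\gamma a_j)}$, so that $ET_j=m_j$ and \eqref{eq:IS} reads $1/L=\sum_{i\le k}\alpha_iT_i/m_i$. In particular $L\sum_{i\le k}T_i\le M$. By \eqref{eq:cover}, some $T_j$ is at least $1$ on $\cA_\gamma$. Therefore
\begin{equation}\label{eq:key}
Z\le L\sum_{j=1}^rT_j\le M+V,\qquad\text{where } V=L\sum_{j>k}T_j\ \text{ and }\ \tE V=\rho.
\end{equation}

Second, we cut $Z$ at $M$. Write $Z=U+W$ with $U=\min(Z,M)$. Then $\tE U^2\le M\,\tE Z=Mp$, and $0\le W\le V$ by \eqref{eq:key}. Let $\bar U$ and $\bar W$ be the corresponding sample means. Applying the Cauchy-Schwarz inequality to $\bar U$ and the triangle inequality to $\bar W$ gives
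\[
\tE|\hp-p|\le\tE|\bar U-\tE U|+\tE|\bar W-\tE W|\le\sqrt{\frac{\tE U^2}{n}}+2\,\tE W\le\sqrt{\frac{Mp}{n}}+2\rho,
\]
which is \eqref{eq:main}.

Third, we compare exponents. By \eqref{eq:legendre}, $m_j=e^{-\gamma I(a_j)+o(\gamma)}$. So $M=e^{-\gamma I(a_1)+o(\gamma)}$, and $\rho$ is exponentially smaller than $M$. Taking means in \eqref{eq:key} gives $p\le M+\rho$, which together with Proposition~\ref{prop:lower} yields $p=e^{-\gamma I(a_1)+o(\gamma)}$, where $I(a_1)>0$. Thus $M/p=e^{o(\gamma)}$, and $\rho/p\to0$ exponentially fast. Take $n=\lceil\gamma M/p\rceil$. Then $\log n=o(\gamma)=o(-\log p)$, and Markov's inequality and \eqref{eq:main} give, for every $\varepsilon>0$,
\[
\delta_\varepsilon(\hp,p)\le\frac1\varepsilon\left(\frac{1}{\sqrt\gamma}+\frac{2\rho}{p}\right)\to0.\qedhere
\]
\end{proof}

\section{Further Discussions}\label{sec:discussion}

\subsection{Comparison with Other Arguments}

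The proof of \citet{bai2024} partitions $\cE$ into the part $\cE_1$ covered by the first $k$ half-spaces and the remainder $\cE_2$. It then has four components:
\begin{enumerate}
\item The G\"artner-Ellis upper bound shows that $\cE_2$ has negligible probability under $P$.
\item The classical theorem on mixtures (their Proposition 1) shows that the sampler is asymptotically efficient for $\cE_1$.
\item For each tilted distribution, the G\"artner-Ellis assumptions are rechecked, the new rate function is computed and bounded below on $\overline{\cE_2}$, and the upper bound is applied again. This shows that $\tilde p_2=\tP(X_\gamma/\gamma\in\cE_2)$ is exponentially small.
\item A separate criterion (their Theorem 3) combines these facts, for $n$ large enough to control the variance on $\cE_1$ and small enough that $n\tilde p_2\to0$.
\end{enumerate}
In Section~\ref{sec:main}, inequality \eqref{eq:key} replaces the partition and the first two components, and one display replaces the fourth. The third component is not needed at all, since only the mean of $W$ enters. The G\"artner-Ellis upper bound is never invoked.

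One could instead try to finish with Theorem 1.3 of \citet{chatterjee2018} or Theorem 1 of \citet{beh2026}. Both would still require control of the likelihood ratio and of $p$, as in our first and third steps. In addition, the former is centered at a Kullback-Leibler divergence that must be estimated. The latter is stated for distributions with densities and is derived from the general limit theorem for triangular arrays. The second step of our proof avoids both.

\subsection{The Role of the Sample Size}

The right-hand side of \eqref{eq:main} decreases in $n$. Hence $\hp/p\to1$ in $L^1$ whenever $np/M\to\infty$, even if $n$ is so large that the neglected region is hit many times. For the point estimate in Theorem~\ref{thm:main}, the restriction $n\tilde p_2\to0$ is therefore unnecessary. This agrees with the criterion of \citet{beh2026}, which is also monotone in $n$.

\begin{example}
Let $X_\gamma\sim N(0,\gamma)$ and $\cE=(-\infty,-2]\cup[1,\infty)$, and sample from $N(\gamma,\gamma)$, so that the dominating point $-2$ is omitted. Proposition 2 of \citet{bai2024} shows that $\tE Z^2/p^2$ is of order $\sqrt\gamma\,e^{3\gamma/2}$. Here $M=e^{-\gamma/2}$, $\rho=e^{-2\gamma}$ and $p\sim e^{-\gamma/2}/\sqrt{2\pi\gamma}$, so \eqref{eq:main} gives
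\[
\tE\left|\frac{\hp}{p}-1\right|\le(1+o(1))\left(\frac{(2\pi\gamma)^{1/4}}{\sqrt n}+2\sqrt{2\pi\gamma}\,e^{-3\gamma/2}\right).
\]
Any $n$ with $n/\sqrt\gamma\to\infty$ is enough.
\end{example}

\section{Future Work}\label{sec:future}

The bound \eqref{eq:main} does not remove the risk of under-estimation at a fixed $\gamma$, which \citet{bai2024} point out. When an omitted point is almost as significant as $a_1$, the term $\rho/p$ can be large, and evaluating $\rho$ requires the very points one hoped not to compute. Useful bounds on $\rho$ from a partial search would thus be valuable. Also, our argument concerns the point estimate. The confidence intervals of \citet{bai2024} involve the sample variance, and we make no claim about their coverage beyond the sample sizes treated there.

\appendix
\section{Proof of the Lower Bound}

The following is Cram\'er's standard change-of-measure argument. A reader who accepts the G\"artner-Ellis lower bound can skip it.

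\begin{proof}[Proof of Proposition \ref{prop:lower}]
We showed $I(a)>0$ in Section~\ref{sec:setting}. Let $s_a$ be the unique solution of $\nabla\mu(s)=a$.

First, every $y$ near $a$ is a gradient of $\mu$. Let $K\subset\cD(\mu)^\circ$ be a closed ball centered at $s_a$, and put $f_y(x)=\mu(x)-x^\top y$. The convex function $f_a$ is minimized at $s_a$. It has no other minimizer in $K$, since $\nabla\mu$ would equal $a$ there. By compactness $\min_{\partial K}f_a>f_a(s_a)$, and so $\min_{\partial K}f_y>f_y(s_a)$ for all $y$ near $a$. For such $y$, the minimum of $f_y$ over $K$ is attained at an interior point $s$. Thus $\nabla\mu(s)=y$ and $I(y)=s^\top y-\mu(s)$.

Next, fix such a $y$ in $\cE^\circ$, and let $dQ/dP=e^{s^\top X_\gamma-\gamma\mu_\gamma(s)}$. For a unit vector $u$ and $\eta,t>0$, Markov's inequality gives
\[
Q\big(u^\top(X_\gamma/\gamma-y)\ge\eta\big)\le\exp\big(\gamma\,[\mu_\gamma(s+tu)-\mu_\gamma(s)-tu^\top y-t\eta]\big).
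\]
As $\gamma\to\infty$, the bracket tends to $\mu(s+tu)-\mu(s)-tu^\top y-t\eta$, which is negative for small $t$ because $\nabla\mu(s)=y$. Letting $u$ run over the coordinate vectors and their negatives shows that $X_\gamma/\gamma\to y$ in $Q$-probability.

Finally, let $B\subset\cE$ be a ball of radius $\eta$ centered at $y$. Then
\[
p\ge E_Q\big[e^{-s^\top X_\gamma+\gamma\mu_\gamma(s)};\,X_\gamma/\gamma\in B\big]\ge e^{-\gamma(s^\top y-\mu_\gamma(s)+\eta\|s\|)}\,Q(X_\gamma/\gamma\in B).
\]
The last factor tends to $1$, so $\liminf\gamma^{-1}\log p\ge-I(y)-\eta\|s\|$. Let $\eta\downarrow0$, and then let $y\to a$ within $\cE^\circ$, using $a\in\overline{\cE^\circ}$ and the continuity of $I$ at $a$.
\end{proof}

\end{document}
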